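# Second-order convergence of the discrete WKI elastic beam equation on arbitrary meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuous limit of the integrable discretizations of the Wadati–Konno–Ichikawa elastic beam equation and the complex Dym equation given by motions of discrete plane curves. For polygons inscribed in a smooth closed or periodic curve, we prove that the fully discrete motion exists and converges with second order, and that this order is optimal. The segment lengths $a_n$ need not be comparable or vary slowly. A step of length $b$ advances time by $b(b^2-\mu)/12$, where $\mu=\sum a_n^3/\sum a_n$. The same method gives second-order convergence of the semi-discrete equations, and identifies the continuous limit of Adler's recutting of polygons.

## 1. Introduction

The modified KdV (mKdV) equation governs a length-preserving flow of plane curves [1]. In Cartesian coordinates this flow becomes the Wadati–Konno–Ichikawa (WKI) elastic beam equation [2, 3]. Matsuura [4] found a discrete counterpart of the flow; see also [5]. Feng, Inoguchi, Kajiwara, Maruno and Ohta [6] combined it with a discrete hodograph transformation and obtained integrable discretizations of the WKI and complex Dym equations. Their elementary quadrilateral also underlies Adler's recutting of polygons [7] and the discrete bicycle transformation [8].

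Much less is known about the convergence of solutions. The equations of [6] contain arbitrary segment lengths $a_n$ and step lengths $b_m$, but the continuous limit is taken there formally, and only for constant $a_n$ and $b_m$. Limits in Miwa variables [9, 10] are also formal. On the rigorous side, Bobenko, Matthes and Suris [11] proved first-order convergence for the Goursat problem of the discrete sine-Gordon equation. Killip, Ouyang, Visan and Wu [12] proved that the semi-discrete Ablowitz–Ladik system on a uniform lattice converges to the mKdV equation for $H^1(\mathbb R)$ data, without a rate. We know of no error estimate for the fully discrete equations of [6].

A non-uniform mesh raises a further difficulty. Where the spacing is locally $a$, a formal expansion assigns the time increment $b(b^2-a^2)/12$ to one step. Different parts of the polygon therefore seem to move at different speeds, and the scheme is not consistent in the usual sense. Some linear difference formulas converge in spite of such a defect, a phenomenon called supraconvergence [13, 14].

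In this paper we prove that the discrete WKI equation converges with second order on arbitrary meshes, provided that time is measured with the third moment of the mesh. Our tool is an energy inequality for a single quadrilateral. Two ingredients come from earlier work. Comparing the length of a curve with the line integral of a field tangent to a smooth solution is the method of Jerrard and Smets [15] for the binormal flow. Giving each lattice vertex its own time is Miwa's idea [9]. We modify the Miwa times so that they are periodic, and correct the energy so that it detects errors of size $h^2$, where $h$ bounds the segment and step lengths.

In Section 2 we describe the motions and state the results. In Section 3 we derive the error estimates from the energy inequality. Section 4 contains concluding remarks, and the Appendix contains the construction of the energy.

## 2. Motions of plane curves and their continuous limits

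### 2.1. Smooth curves

We identify $\mathbb R^2$ with $\mathbb C$ and write $z\cdot z'$ for the Euclidean inner product. Let $\gamma(s,t)$ be a smooth solution of

$$\gamma_t=-\kappa_sN-\tfrac12\kappa^2T,\qquad T=\gamma_s=e^{i\theta},\quad N=iT,\quad \kappa=\theta_s, \tag{2.1}$$

with $\gamma(s+L,t)=\gamma(s,t)+P$. The curve is closed if $P=0$, and it may intersect itself. The curvature solves the periodic mKdV equation, so every smooth initial curve of this kind gives a solution for all times [16].

Put $\gamma=x+iv$. Wherever the curve is a graph with $x_s>0$, the function $v(x,t)$ solves the WKI equation

$$v_t=-\left(\frac{v_{xx}}{(1+v_x^2)^{3/2}}\right)_x. \tag{2.2}$$

The pair $(\gamma,T)$ is a parametric solution of the complex Dym equation [6].

We fix $\gamma$ and $t_*>0$. Constants, including those implied by $O(\cdot)$ and $\lesssim$, depend only on $\gamma$ and $t_*$ unless stated otherwise.

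### 2.2. Discrete motion with arbitrary segment lengths

A *polygon* is a sequence $\Gamma=(\gamma_n)$ with $\gamma_{n+J}=\gamma_n+P$ and $\gamma_{n+1}-\gamma_n=a_ne^{i\psi_n}$, $a_n>0$. Sums over $n$ run over one period. We put

$$\Lambda=\sum a_n,\qquad \mu=\frac1\Lambda\sum a_n^3,\qquad \sigma_n=a_0+\dots+a_{n-1}. \tag{2.3}$$

The polygon is *$h$-inscribed* if $\gamma_n=\gamma(s_n^0,0)$, where $0<s_{n+1}^0-s_n^0\le h$ and $s^0_{n+J}=s^0_n+L$. We measure its distance from the smooth curve at time $t$ by

$$\operatorname{Err}(\Gamma,t)=\inf_s\Big\{\max_{0\le n\le J}|\gamma_n-\gamma(s+\sigma_n,t)|+\Big(\sum a_n\big|e^{i\psi_n}-T(s+\sigma_n+\tfrac{a_n}2,t)\big|^2\Big)^{1/2}\Big\}.$$

Consider a path $A_0A_1A_2$ with sides $z_1=ae^{i\vartheta_1}$ and $z_2=be^{i\vartheta_2}$, where $z_1+z_2\ne0$. Its *recutting* replaces $A_1$ by the mirror image $A_1'$ in the perpendicular bisector of $A_0A_2$. With $u=(z_1+z_2)/|z_1+z_2|$, we have

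$$z_1'=u^2\bar z_2,\qquad z_2'=u^2\bar z_1,\qquad A_1'-A_1=\frac{b^2-a^2}{\bar z_1+\bar z_2}. \tag{2.4}$$

The two lengths are exchanged and the turning angle is preserved. Both directions rotate by the angle $\Delta$ given by

$$\tan\frac\Delta2=\frac{b-a}{b+a}\tan\frac{\vartheta_2-\vartheta_1}2. \tag{2.5}$$

The discrete motion $\Gamma^m=(\gamma_n^m)$ is defined as follows. We set $\gamma_n^{m+1}=\gamma_n^m-b_me^{i\phi_n^m}$, and require that recutting the path $\gamma_n^{m+1}\gamma_n^m\gamma_{n+1}^m$ produce $\gamma_{n+1}^{m+1}$. The lengths $a_n$ are then independent of $m$, and

$$\tan\frac{\phi_{n+1}^m-\psi_n^m}2=\frac{b_m-a_n}{b_m+a_n}\tan\frac{\phi_n^m-\psi_n^m}2. \tag{2.6}$$

This is the discrete potential mKdV equation of [6], with the sign of $b_m$ reversed. For $\gamma_n^m=X_n^m+iv_n^m$ the reflection rule is the discrete WKI equation of [6]. For the pair $(\gamma_n^m,e^{i\psi_n^m})$ it is the discrete complex Dym equation.

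The new polygon is periodic when $\phi_0^m$ is a fixed point of the Möbius map $\phi_0^m\mapsto\phi_J^m$ of the circle. As in [8], we choose the attracting fixed point. Its existence is part of the following result.

**Theorem 1.** *There are $h_0,C>0$ with the following property. Let $h\le h_0$, let $\Gamma^0$ be $h$-inscribed, and let $b_0,\dots,b_{M-1}$ satisfy*

$$\max_n a_n<b_m,\qquad h^3\le b_m\le h,\qquad \frac1{12}\sum_{m<M}b_m\big(b_m^2-\min_n a_n^2\big)\le t_*. \tag{2.7}$$

*Then the attracting fixed point exists at every step, and for $0\le m\le M$*

$$\operatorname{Err}(\Gamma^m,t^m)\le Ch^2,\qquad t^m=\frac1{12}\sum_{k<m}b_k(b_k^2-\mu). \tag{2.8}$$

No lower bound or regularity is imposed on the $a_n$, and $b_m$ may be much larger than all of them. For an equilateral polygon the last condition in (2.7) is just $t^M\le t_*$. On any mesh with $b_m\ge2\max a_n$, it follows from $t^M\le\frac34t_*$.

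If the smooth curve remains a graph of finite slope on $[0,t_*]$, then (2.8) gives

$$\max_{n,m}|v_n^m-v(X_n^m,t^m)|\lesssim h^2 .$$

The estimate (2.8) itself also holds when the curve overturns or has loops. Its order cannot be improved.

**Proposition 2.** *Let $\gamma(\cdot,0)$ be a simple closed curve other than a circle. There are polygons and steps as in Theorem 1, with $h\to0$, for which $\max_{n,m}\operatorname{dist}(\gamma_n^m,\gamma(\cdot,t^m))$ is not $o(h^2)$.*

### 2.3. Recutting and continuous motion of polygons

Recutting can also be applied directly to the vertices of one polygon. A *round* is the simultaneous recutting at a periodic set of pairwise non-adjacent vertices. It preserves $\Lambda$ and $\mu$.

**Theorem 3.** *Let $h$ be small, and let an $h$-inscribed polygon satisfy $a_n\ge h^3$. Apply any finite sequence of rounds such that $h^2\sum_k\delta_k\le t_*$, where $\delta_k$ is the largest difference between two lengths exchanged in round $k$. Then every recutting is defined, and the resulting polygon $\Gamma$ satisfies*

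$$\operatorname{Err}(\Gamma,t)\lesssim h^2,\qquad t=\sum\frac{ab(a^2-b^2)}{12\Lambda}. \tag{2.9}$$

*The sum runs over all recuttings in one period. Here $a$ and $b$ are the lengths of the sides that precede and follow the vertex just before it is recut.*

For example, let the sides alternate between two comparable lengths $a>b$ of order $h$. In each round, recut every vertex that follows a side of length $a$. This is an explicit local scheme with time step $ab(a-b)/12$, and it converges with second order on every bounded time interval.

The semi-discrete WKI and complex Dym equations of [6] describe the motion

$$\frac{d\gamma_n}{dt}=-\frac{12}{a^2\,(e^{-i\psi_{n-1}}+e^{-i\psi_n})} \tag{2.10}$$

of an equilateral polygon with side $a$. The time variable used in [6] is $\zeta=-6t/a^2$.

**Corollary 4.** *For small $h$ and an equilateral $h$-inscribed initial polygon, the solution of (2.10) exists on $[0,t_*]$ and satisfies $\operatorname{Err}(\Gamma(t),t)\lesssim a^2$.*

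## 3. Discrete energy and error estimates

### 3.1. Times attached to the vertices

Choose $d_*\in(0,\frac12)$ with $d_*|\kappa|\le\frac12$ for $|t|\le t_*+1$. For $Y=(s,d,t)$ with $|d|<d_*$ and $|t|<t_*+1$, put

$$x(Y)=\gamma(s,t)+dN(s,t).$$

The map $Y\mapsto(x(Y),t)$ is a local diffeomorphism, and $\nabla d=N$. We define

$$q(\ell)=\frac{\ell(\mu-\ell^2)}{12}. \tag{3.1}$$

The cubic term is the Miwa shift. The linear term is chosen so that $\sum q(a_n)=0$.

An *edge* $(Y,\ell,\vartheta)$ runs from $Y$ to the nearby point $Y'=(s',d',t')$ determined by

$$x(Y')=x(Y)+\ell e^{i\vartheta},\qquad t'=t+q(\ell).$$

We allow small $\ell$ of either sign, and regard $\mu\in[0,h^2]$ as a parameter. To an edge we attach

$$\hat y=\Big(\frac{s+s'}2,\frac{t+t'}2\Big),\qquad \hat d=\frac{d+d'}2,\qquad p=\frac{d'-d}\ell,\qquad \omega=\vartheta-\theta(\hat y)\pmod{2\pi}.$$

These depend smoothly on $(Y,\ell,\vartheta,\mu)$, also at $\ell=0$, and $(\hat y,\hat d,\omega,\ell)$ are coordinates on the space of edges. In these coordinates the reversal $(Y,\ell,\vartheta)\mapsto(Y',-\ell,\vartheta)$ only changes the sign of $\ell$. Hence $p$ and $(s'-s)/\ell$ are even in $\ell$. Evaluating them at $\ell=\mu=0$ gives

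$$p=\sin\omega+O(\ell^2+\mu),\qquad \frac{s'-s}\ell=\frac{\cos\omega}{1-\kappa(\hat y)\hat d}+O(\ell^2+\mu). \tag{3.2}$$

The *error density* of an edge is

$$D=\hat d^{\,2}+\omega^2+h^4,\qquad |\omega|\le\pi.$$

For $|\ell|\le h$ we have $d^2+d'^2+p^2\lesssim D$.

A path of two edges is recut by applying (2.4) and giving the new vertex the time prescribed by (3.1). Its endpoints and their times do not change. For a function $f$ of an edge, let $[f]$ denote the sum of $f$ over the two new edges minus the sum over the two old ones.

The following inequality is proved in the Appendix.

**Lemma 5.** *For small $h$ there is a function $\eta$ of an edge, $L$-periodic in $s$, such that $\ell D\lesssim\eta\lesssim\ell D$ for $0<\ell\le h$, and with the following property. Let a path in $|d|\le d_*/2$ have lengths $a,b\le h$ and densities $D_1,D_2$, and let $|z_1+z_2|\ge(a+b)/3$. Then*

$$|[\eta]|\lesssim W(D_1+D_2),\qquad W=\frac{ab\,|a-b|}{a+b}\big((a+b)^2+\mu\big). \tag{3.3}$$

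A *lift* of a polygon is a sequence $Y_n=(s_n,d_n,t_n)$ such that $x(Y_n)=\gamma_n$, the edge $(Y_n,a_n,\psi_n)$ ends at $Y_{n+1}$, and $Y_{n+J}=Y_n+(L,0,0)$. Its energy and mean time are

$$\mathcal E=\sum\eta(Y_n,a_n,\psi_n),\qquad \bar t=\frac1\Lambda\sum a_n\frac{t_n+t_{n+1}}2.$$

Thus $\mathcal E$ is comparable to $\sum a_nD_n$. All polygons below have $a_n\le h$ and $L/2\le\Lambda\le L$. Since $|q(a_n)|\le a_nh^2$, we have $t_n=\bar t+O(h^2)$.

An $h$-inscribed polygon has a lift with $t_0=0$. The times are periodic because $\sum q(a_n)=0$, and they are $O(h^2)$. Hence $(s_n,d_n)=(s_n^0,0)+O(h^2)$. The direction of a chord differs by $O(h^2)$ from the tangent at the middle of its arc, so $\omega_n=O(h^2)$. The initial energy and mean time therefore satisfy

$$\mathcal E^0\le K_0h^4,\qquad \bar t=O(h^2). \tag{3.4}$$

**Lemma 6.** *If $\mathcal E\le Kh^4$, then $\max|d_n|\lesssim h^2$ and $\operatorname{Err}(\Gamma,\bar t)\lesssim h^2$, with constants depending on $K$. The shift in $\operatorname{Err}$ may be taken to be $s_0$.*

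*Proof.* Some $\hat d_n$ is $O(h^2)$, and $\sum|d_{n+1}-d_n|=\sum a_n|p_n|\lesssim h^2$. This bounds every $d_n$. By (3.2),

$$s_{n+1}-s_n=a_n\big(1+O(h^2+\omega_n^2)\big),$$

so $s_n=s_0+\sigma_n+O(h^2)$ for $0\le n\le J$. Now use $\gamma_n=\gamma(s_n,t_n)+d_nN(s_n,t_n)$ and $e^{i\psi_n}=e^{i\omega_n}T(\hat y_n)$. ∎

### 3.2. One step of the discrete motion

**Lemma 7.** *Let $\mathcal E\le Kh^4$, $\max a_n<b$ and $h^3\le b\le h$, where $h$ is small in terms of $K$. Then the attracting fixed point exists. The new polygon has a lift with times $t_n+b(b^2-\mu)/12$, and its energy satisfies*

$$|\widetilde{\mathcal E}-\mathcal E|\le C_1\,b\,(b^2-\min a_n^2)\,\mathcal E, \tag{3.5}$$

*where $C_1$ does not depend on $K$.*

*Proof.* Let $\theta_n,\kappa_n$ be the values of $\theta,\kappa$ at $(s_n,t_n)$, and put

$$\chi_n=\phi_n-\theta_n+\frac{b\kappa_n}2,\qquad \beta_n=\frac{2a_n}{a_n+b}.$$

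Then $0<\beta_n<1$ and $a_n/b\le\beta_n\le2a_n/b$. We first show that, for $|\chi_n|\le\frac12$,

$$|\chi_{n+1}-(1-\beta_n)\chi_n|\le C_2\beta_n\big(D_n^{1/2}+|\chi_n|^3\big). \tag{3.6}$$

Put $\alpha=\phi_n-\psi_n$. By (2.6),

$$\phi_{n+1}-\phi_n=2\arctan\big((1-\beta_n)\tan\tfrac\alpha2\big)-\alpha.$$

Modulo $2\pi$ this is always $O(\beta_n)$. For $|\alpha|\le2$ it equals $-\beta_n\alpha+O(\beta_n|\alpha|^3)$. If $|\omega_n|>\frac12$, the first bound already gives (3.6). Otherwise (3.2) gives

$$\alpha=\chi_n-\tfrac12\kappa_n(a_n+b)+O(D_n^{1/2}),$$

$$\theta_{n+1}-\theta_n=\kappa_na_n+O\big(a_n(h+D_n^{1/2})\big),\qquad \kappa_{n+1}-\kappa_n=O(a_n).$$

The two terms linear in $\kappa_n$ cancel, because $\beta_n(a_n+b)/2=a_n$. Since $a_nh\le\beta_nh^2\le\beta_nD_n^{1/2}$, we obtain (3.6).

Fix $\chi_*\le\frac12$ with $C_2\chi_*^2\le\frac12$. As long as $|\chi_n|\le\chi_*$, (3.6) and convexity give

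$$\chi_{n+1}^2\le\big(1-\tfrac12\beta_n\big)\chi_n^2+2C_2^2\beta_nD_n. \tag{3.7}$$

Moreover,

$$\sum\beta_nD_n\lesssim\mathcal E/b\le Kh,\qquad \prod\big(1-\tfrac12\beta_n\big)\le e^{-\Lambda/(2b)}.$$

For small $h$, therefore, $|\chi_0|\le\chi_*/2$ implies $|\chi_n|\le\chi_*$ for $0\le n\le J$, and $|\chi_J|\le\chi_*/4$. The Möbius map sends a closed arc into its interior, so it is hyperbolic and its attracting fixed point lies in that arc. For this periodic solution, iterating and summing (3.7) gives

$$\max\chi_n^2\lesssim Kh,\qquad \sum a_n\chi_n^2\lesssim\sum a_nD_n. \tag{3.8}$$

Lift the new vertex $\tilde\gamma_n$ to the point $\widetilde Y_n$ near $Y_n$ with time $t_n-q(b)$. The edge from $\widetilde Y_n$ to $Y_n$ has length $b$. By (3.2), its $\omega$ and $\hat d$ are $O(|\chi_n|+|d_n|+h^2)$. Its density $D_n^*$ thus satisfies $D_n^*\lesssim\chi_n^2+D_n$, and (3.8) gives $\sum a_nD_n^*\lesssim\mathcal E$.

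We apply Lemma 5 to each path $\widetilde Y_nY_nY_{n+1}$. The condition on $|z_1+z_2|$ is automatic if $a_n\le b/2$. If $a_n>b/2$, then $D_n\lesssim Kh$, so the two sides are nearly parallel and the condition again holds. Since $\mu<b^2$, we have $W\le2a_nb(b^2-a_n^2)$.

In the sum of $[\eta]$ over a period, the edges of length $b$ cancel. Hence

$$|\widetilde{\mathcal E}-\mathcal E|\lesssim\sum a_nb(b^2-a_n^2)(D_n+D_n^*),$$

which proves (3.5). ∎

### 3.3. Convergence

*Proof of Theorem 1.* Put $K=K_0e^{12C_1t_*}$. By (3.4), (2.7) and induction, Lemma 7 applies at every step and $\mathcal E^m\le Kh^4$. The mean time of $\Gamma^m$ is $t^m+O(h^2)$, and $0\le t^m\le t_*$. Lemma 6 gives (2.8). ∎

*Proof of Theorem 3.* While $\mathcal E\le Kh^4$, the bound $a_n\ge h^3$ gives $D_n\lesssim Kh$. Adjacent sides are then nearly parallel, so every recutting is defined and Lemma 5 applies. We have $W/\min(a,b)\le5h^2|a-b|$, and the recuttings of one round use disjoint pairs of edges. Round $k$ therefore multiplies the energy by at most $1+C_3h^2\delta_k$, with $C_3$ independent of $K$. The induction closes with $K=K_0e^{C_3t_*}$.

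A single recutting changes $\Lambda\bar t$ by

$$a\,q(b)-b\,q(a)=\frac{ab(a^2-b^2)}{12}.$$

The absolute values of these changes add up to at most $\Lambda t_*/12$, so the times remain in the allowed range. Lemma 6 gives (2.9). ∎

*Proof of Corollary 4.* Apply Theorem 1 with $h$ replaced by $2a$ and with $b_m=b$, and let $b\downarrow a$ for fixed $a$. The time step is $\tau=b(b^2-a^2)/12$.

By the proof of Lemma 7, the angles $\phi_n-\psi_n$ and the turning angles stay small. Hence (2.6) gives $\phi_n=\psi_{n-1}+O(b-a)$, where the constant may depend on $a$. By (2.4),

$$\gamma_{n+1}^{m+1}-\gamma_n^m=-\frac{b^2-a^2}{be^{-i\phi_n}+ae^{-i\psi_n}}=\tau\left(-\frac{12}{a^2(e^{-i\psi_{n-1}}+e^{-i\psi_n})}+O(b-a)\right).$$

After shifting the labels by one at each step, this is a consistent one-step method for (2.10). Its iterates stay in a region where the vector field is smooth with bounded derivatives. They therefore converge to a solution of (2.10) on $[0,t_*]$. Lemma 6 does not depend on which vertex is labelled $0$, so its estimate passes to the limit. ∎

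### 3.4. Optimality of the order

*Proof of Proposition 2.* Since $\kappa(\cdot,0)$ is not constant, there is $l\in(0,L)$ for which

$$F(s)=\int_s^{s+l}\kappa(s',0)\,ds'$$

is not constant. Divide $[0,l]$ into equal parts of length $\frac h2(1+o(1))$, and divide $[l,L]$ into parts of length between $h^2/2$ and $h^2$. Take $b_m=h$ and $M=\lceil2L/h\rceil$, so that $t^M=O(h^2)$.

Recutting preserves the signed area of a triangle, so the signed area of $\Gamma^m$ is independent of $m$ (see also [8]). The area enclosed by $\gamma$ is independent of $t$, because $\oint\kappa_s\,ds=0$.

Suppose that all the distances in the proposition are $o(h^2)$. Moving each vertex to the nearest point of $\gamma(\cdot,t^m)$ changes the area by $o(h^2)$. By Lemma 6, the new vertices have parameters $s_0^m+\sigma_n+O(h^2)$, where $s_0^m$ is the first coordinate of the lift of $\gamma_0^m$.

The signed area between an arc of length $\delta$ and its chord is $\kappa\delta^3/12+O(\delta^4)$. The difference between the areas of the curve and of $\Gamma^m$ is therefore

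$$\frac{h^2}{48}F(s_0^m)+o(h^2).$$

It follows that $F(s_0^m)=F(s_0^0)+o(1)$ uniformly in $m$. But (3.2) and (3.8) give $s_0^{m+1}-s_0^m=-h(1+o(1))$, so the $s_0^m$ become dense modulo $L$. This contradicts the choice of $F$. ∎

## 4. Conclusions

We have shown that the discrete WKI elastic beam and complex Dym equations of [6] converge with the optimal order $h^2$ on arbitrary meshes. The mesh enters the limit only through the number $\mu$ in the relation between steps and time. The same energy controls the semi-discrete equations and general sequences of recuttings, and each recutting advances time by an explicit amount.

Our estimates concern smooth periodic solutions on bounded time intervals, and we have not optimized the dependence of the constants on $t_*$. The discrete short pulse equation of [6] uses long steps combined with a reflection, and it is not covered by our argument.

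## Appendix: Construction of the energy

We prove Lemma 5.

**Functions with small increments.** Describe a path by its initial point $Y$, its directions $\vartheta_1,\vartheta_2$, and

$$r=a+b,\qquad \xi=a/r.$$

Put $\lambda=(r^2+\mu)^{1/2}$ and $w=\xi(1-\xi)(1-2\xi)$. Then

$$ab(b-a)=wr^3,\qquad W=|w|r^2\lambda^2,\qquad \lambda\lesssim h.$$

Let $f$ be a smooth function of an edge and of $\mu$ that vanishes at $\ell=0$. By (2.4), $[f]$ is smooth in $(Y,\vartheta_1,\vartheta_2,r,\xi,\mu)$ wherever $\xi e^{i\vartheta_1}+(1-\xi)e^{i\vartheta_2}\ne0$, including $r=0$. It vanishes for $\xi=0,\frac12,1$, because the edges of nonzero length are then unchanged. Hence $[f]$ is $w$ times a smooth function.

Call $f$ *tame* if $[f]=O(r^2)$ for all $\mu$, and $[f]=O(r^4)$ for $\mu=0$. In that case

$$[f]=wr^2(r^2F_1+\mu F_2)$$

with smooth $F_1,F_2$. On the set $|z_1+z_2|\ge r/3$, the function $[f]$ and its derivatives in $(Y,\vartheta_1,\vartheta_2)$ are then $O(W)$.

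Recutting preserves $a+b$ and $z_1+z_2$. The first condition for tameness therefore holds whenever $\partial_\ell f|_{\ell=0}$ is an affine function of the vector $e^{i\vartheta}$. This is the case for every function used below.

Let $y=ab\sin(\vartheta_1-\vartheta_2)/|z_1+z_2|$ be the signed distance of $A_1$ from the line $A_0A_2$. From $z_1-z_2'=z_1'-z_2=2y\,iu$ we obtain

$$a^2z_1+b^2z_2-b^2z_1'-a^2z_2'=2(a^2-b^2)\,y\,iu. \tag{A.1}$$

**A first energy.** Let $V=(1-d^2)T(s,t)$, regarded locally as a vector field in $(x,t)$, and let $g=\operatorname{curl}V$. For an edge with $z=\ell e^{i\vartheta}$ put

$$\eta_0=\ell-\int V\cdot dx-\frac{\ell^2}{12}\,(i\nabla g)\cdot z. \tag{A.2}$$

The integral is taken along the straight segment in $(x,t)$-space, and $\nabla g$ is evaluated at its midpoint.

This function is tame. Indeed, for $\mu=0$ the four times differ by $O(r^3)$, so freezing $t$ causes an error $O(r^4)$. The triangles $A_0A_1A_2$ and $A_0A_1'A_2$ both have signed area $-y|z_1+z_2|/2$, and their centroids differ by $(A_1'-A_1)/3$. Stokes' theorem and (2.4) give

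$$\Big[\int V\cdot dx\Big]=\frac16(a^2-b^2)\,y\,\nabla g\cdot u+O(r^4).$$

By (A.1), the last term of (A.2) cancels this contribution.

Reversal of the edge changes the sign of $\eta_0$. Thus $\eta_0/\ell$ is even in $\ell$, and

$$\eta_0/\ell=1-(1-\hat d^{\,2})\cos\omega+O(\ell^2+\mu). \tag{A.3}$$

Near $\omega=0$ we use $p$ as a coordinate in place of $\omega$. We call an edge *exact* if $\omega$ is near $0$ and $\hat d=p=0$. Let $g_0+g_1\hat d+g_2p$ be the first-order Taylor polynomial of $\eta_0/\ell$ at $\hat d=p=0$. Its coefficients $g_j(\hat y,\ell,\mu)$ are even in $\ell$ and vanish at $\ell=\mu=0$. For all edges define

$$\eta_1=\eta_0-\ell(g_0+g_1\hat d+g_2p).$$

Near the exact edges we then have

$$\eta_1/\ell=1-(1-\hat d^{\,2})\sqrt{1-p^2}+H. \tag{A.4}$$

Here $H$ vanishes to second order at $\hat d=p=0$, and $H$ and its derivatives in $(\hat y,\hat d,p)$ are $O(\ell^2+\mu)$.

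For $\mu=0$ write $g_j=c_j(\hat y)\ell^2+O(\ell^4)$. The terms $\ell^3(c_0+c_1\hat d)$ have increment $O(r^4)$. Since $\ell p=N\cdot z+O(\ell^2)$, (A.1) gives

$$[\eta_1]=2c_2\,(a^2-b^2)\,y\,T\cdot u+O(r^4)\qquad(\mu=0). \tag{A.5}$$

We shall see below that $c_2=0$.

**Recutting a path of exact edges.** Let $E_\ell$ map the initial point $(s,t)$ of an exact edge of length $\ell$ to its final point. It is smooth in $(s,t,\ell,\mu)$, and $E_{-\ell}=E_\ell^{-1}$. Let $k(a,b)$ be the turning angle of the exact path $A_0,\ E_aA_0,\ E_bE_aA_0$. For this computation $a$ and $b$ may have either sign.

The difference $k(a,b)-k(b,a)$ vanishes for $a=b$, and by reversal also for $a=-b$. Hence

$$k(a,b)-k(b,a)=(a^2-b^2)\,j(a,b,\mu) \tag{A.6}$$

with $j$ smooth.

The equation of motion (2.1) enters through the expansion

$$\gamma\Big(s+\frac\ell2,t-\frac{\ell^3}{24}\Big)-\gamma\Big(s-\frac\ell2,t+\frac{\ell^3}{24}\Big)=\ell T+\frac{\ell^3}{24}(\gamma_{sss}-2\gamma_t)+O(\ell^5)=\ell T+\frac{\ell^3}8\kappa_sN+O(\ell^5).$$

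For $\mu=0$ it has two consequences. First,

$$E_\ell(s,t)=\big(s+\ell+O(\ell^5),\ t-\ell^3/12\big).$$

Second, the direction of an exact edge is the mean of $\theta$ at its two ends, plus $e_4(s,t)\ell^4+O(\ell^5)$ for some smooth $e_4$. Up to terms of fifth order in $(a,b)$, therefore,

$$k(a,b)=\tfrac12\big(\theta(E_bE_aA_0)-\theta(A_0)\big)+e_4(b^4-a^4),\qquad E_bE_aA_0=E_aE_bA_0.$$

Comparison with (A.6) gives $j(a,b,0)=-2e_4(a^2+b^2)$ up to terms of third order. Returning to $a,b>0$ and general $\mu$, we find smooth functions $j_1,j_2$ of $(s,t)$ such that

$$j=j_0+O(\lambda^3),\qquad j_0=j_1\mu+j_2(a^2+b^2).$$

Now recut the exact path, and let $\rho$ be the coordinate $d$ of $A_1'$. The new edges have

$$(\hat d,p)=(\rho/2,\ \rho/b)\qquad\text{and}\qquad(\hat d,p)=(\rho/2,\ -\rho/a).$$

By (2.5) both slopes are $O(\lambda)$. The new path has lengths $(b,a)$ and turning angle $k(a,b)$. The exact path with these lengths has turning angle $k(b,a)$.

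As a function of the two slopes, the turning angle has gradient $(-1,1)+O(\lambda)$ in this range. Hence

$$k(a,b)-k(b,a)=-\rho\Big(\frac1a+\frac1b\Big)(1+O(\lambda)).$$

Together with (A.6), this gives

$$\rho=wr^3\big(j_0+O(\lambda^3)\big),\qquad |\rho|\lesssim rW. \tag{A.7}$$

**The constant and linear parts of the increment.** Near an exact path we use the coordinates $\epsilon=(d,p_1,p_2)$, where $d$ belongs to $A_0$ and $p_1,p_2$ are the slopes of the old edges. The coordinates $(s,t)$ of $A_0$ and the parameters $a,b,\mu$ are held fixed. Let $\delta$ denote the differential at $\epsilon=0$, applied to $\epsilon$.

At $r=\mu=0$, formula (2.5) gives the new slopes to first order. By smoothness,

$$\delta p_i'=p_i+\frac{b-a}r(p_2-p_1)+O(\lambda|\epsilon|),\qquad i=1,2. \tag{A.8}$$

By (A.4), the old edges contribute nothing to the value or the differential of $[\eta_1]$ at $\epsilon=0$. The new edges give

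$$[\eta_1]_{\epsilon=0}=O\Big(\frac{\rho^2r}{ab}\Big)=O(W\lambda^5). \tag{A.9}$$

On the two new edges $\partial_p\eta_1$ equals $\rho(1+O(\lambda^2))$ and $-\rho(1+O(\lambda^2))$ respectively. The derivatives in $\hat d$ and $\hat y$ are $O(\lambda|\rho|)$. Using (A.7) and (A.8), we obtain

$$\delta[\eta_1]=\rho(\delta p_1'-\delta p_2')+O(\lambda|\rho||\epsilon|)=wr^3j_0\,(p_1-p_2)+O(W\lambda^2|\epsilon|). \tag{A.10}$$

For $\mu=0$ this is $O(r^5|\epsilon|)$. On the other hand, (A.5) gives

$$\delta[\eta_1]=2c_2\,ab(a-b)(p_1-p_2)+O(r^4|\epsilon|).$$

Hence $c_2=0$, and $\eta_1$ is tame.

**Removal of the linear part.** The first term on the right of (A.10) would limit the error estimate to first order. We cancel it with

$$\eta_2=\tfrac12\,\ell p\,G,\qquad G(\hat y,\ell)=j_1(\hat y)\,\mu\ell^2+j_2(\hat y)\,\ell^4.$$

Its increment has the form

$$[\eta_2]=w(\mu r^3Z_1+r^5Z_2)$$

with smooth $Z_1,Z_2$, so $\eta_2$ is tame. At $\epsilon=0$ the increment is $O(|\rho|\lambda^4)=O(W\lambda^5)$.

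Replacing $Z_1,Z_2$ by their values at $r=\mu=0$ changes $\delta[\eta_2]$ by $O(W\lambda^2|\epsilon|)$. Up to this error we may evaluate $j_1,j_2$ at $A_0$ and use the leading part of (A.8), namely

$$\delta p_1'-p_2=\frac{2a}r(p_1-p_2),\qquad \delta p_2'-p_1=-\frac{2b}r(p_1-p_2).$$

This gives

$$\delta[\eta_2]=\frac{ab}r\big(G(b)-G(a)\big)(p_1-p_2)+O(W\lambda^2|\epsilon|).$$

Since $G(b)-G(a)=(b^2-a^2)j_0$, the main term is $wr^3j_0(p_1-p_2)$, the same as in (A.10).

**The energy.** We define

$$\eta=\eta_1-\eta_2+h^4\ell.$$

The last term has zero increment, so $\eta$ is tame. At $\epsilon=0$, the increment $[\eta]$ is $O(W\lambda^5)$ and its gradient is $O(W\lambda^2)$. Its second derivatives are $O(W)$ in a fixed neighbourhood of $\epsilon=0$.

If $D_1+D_2$ is below a small fixed constant, Taylor's formula gives

$$|[\eta]|\lesssim W(\lambda^4+|\epsilon|^2)\lesssim W(D_1+D_2).$$

Otherwise the bound $[\eta]=O(W)$ suffices. This proves (3.3).

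It remains to compare $\eta/\ell$ with $D$. When $D$ is small, (A.4) and $G=O(h^4)$ show that $\eta/\ell$ is comparable to $\hat d^{\,2}+p^2+h^4$. By (3.2), this is comparable to $D$. When $D$ is bounded away from zero, (A.3) gives

$$\eta/\ell=1-(1-\hat d^{\,2})\cos\omega+O(h^2),$$

which is again comparable to $D$ for small $h$. This completes the proof of Lemma 5. ∎
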